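\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Ill-posedness from conservation laws]
{Conservation laws, wave packets, and low regularity ill-posedness for
defocusing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ, Colliander and Tao proved that the solution maps of the defocusing
nonlinear Schr\"odinger (NLS), defocusing modified Korteweg--de Vries (mKdV),
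and real Korteweg--de Vries (KdV) equations on the line are not uniformly
continuous in ranges of Sobolev spaces below $L^2$, $H^{1/4}$ and $H^{-3/4}$
respectively.

We give a short proof of these results. Two approximations are involved, of NLS
by an ordinary differential equation and of mKdV by NLS. Each is justified by
differentiating one $L^2$ inner product, with all a priori bounds supplied by
conservation laws. For mKdV the key point is that a combination of the first
three conserved quantities is a sum of squares which controls the envelope of a
wave packet in $H^1$. No dispersive estimates, scattering theory, correctors or
bootstrap arguments are used. The proof also removes the restriction $s>-1/4$
from the theorem for mKdV.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to give an elementary proof of the ill-posedness
theorems of Christ, Colliander and Tao \cite{CCT}, in their full ranges of
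exponents. The subsections below take up the three equations one at a time, and
then their periodic versions. The other results of \cite{CCT}, namely the
modified scattering solutions and the existence theorem for KdV in $H^{-3/4}$,
are neither used nor reproved.

On the line we take one result from the literature: for every Schwartz initial
datum (real-valued in the case of mKdV and KdV), each of the equations
\eqref{nls}, \eqref{mkdv}, \eqref{kdv} below has a unique global solution
$u\in C^\infty(\R;\mathcal S(\R))$ \cite{Kato,MTsutsumi}. All our solutions on
the line are of this kind, so integration by parts needs no justification.

We say that an equation is \emph{ill-posed in $H^s$} if for every sufficiently
small $\eps>0$, every $0<\delta\le1$ and every $T>0$ there are solutions
$\phi,\tilde\phi$ and a time $0<t_*<T$ with
\begin{align}
\|\phi(0)\|_{H^s}+\|\tilde\phi(0)\|_{H^s}&\le C\eps,\label{small}\\
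\|\tilde\phi(0)-\phi(0)\|_{H^s}&\le C\delta\eps,\label{close}\\
\|\tilde\phi(t_*)-\phi(t_*)\|_{H^s}&\ge c\eps,\label{far}
\end{align}
where $C,c>0$ depend only on $s$. The solution map is then not uniformly
continuous from any ball about the origin in $H^s$ to $C^0([0,T];H^s)$, for any
$T>0$. In particular, local well-posedness in the sense of \cite{CCT} fails.

\subsection{The defocusing nonlinear Schr\"odinger equation}

The equation
\begin{equation}\label{nls}
-iz_t+z_{xx}=|z|^2z
\end{equation}
has a locally uniformly continuous flow on $H^s(\R)$ for $s\ge0$
\cite{YTsutsumi}. For the focusing equation, Kenig, Ponce and Vega \cite{KPV}
used solitons to show that this breaks down below $L^2$. The defocusing
counterpart is \cite[Theorem 2]{CCT}.

\begin{theorem}\label{thm-nls}
Equation \eqref{nls} is ill-posed in $H^s(\R)$ for every $s<0$.
\end{theorem}

The proof in \cite{CCT} has three cases, two of which rely on modified
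scattering. A simpler one was given by the same authors in \cite{CCT2}. It
combines Galilean invariance with the small dispersion limit, which is justified
by an energy estimate for the error in a weighted Sobolev space, Gronwall's
inequality and a continuity argument.

We keep the strategy of \cite{CCT2} but dispense with that analysis. In the
small dispersion limit the density $|z|^2$ is weakly almost constant in time.
Because the equation is defocusing, conservation of energy prevents the $L^2$
norm of the density from growing appreciably. So the density is \emph{strongly}
almost constant, and the limit follows at once. This is a rudimentary form of
the modulated energy method of Brenier \cite{Brenier}, which was applied to
semiclassical NLS by Lin and Zhang \cite{LZ}, and to loss of regularity by
Alazard and Carles \cite{AC}. Theorem \ref{thm-nls} is proved in Sections
\ref{sec-small} and \ref{sec-nls}.

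\subsection{The defocusing modified Korteweg--de Vries equation}

For real solutions of
\begin{equation}\label{mkdv}
u_t+u_{xxx}=6u^2u_x,
\end{equation}
local well-posedness with uniformly continuous dependence holds for $s\ge1/4$
\cite{KPV93}. The next result is \cite[Theorem 4]{CCT} when $-1/4<s<1/4$.

\begin{theorem}\label{thm-mkdv}
Equation \eqref{mkdv} is ill-posed in $H^s(\R)$ for $-1/2<s<1/4$.
\end{theorem}

Throughout this range the flow is nevertheless continuous, by a theorem of
Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV}. A supplementary argument
(Remark \ref{rem-low}) gives ill-posedness for $s\le-1/2$ as well.

As in \cite{CCT}, we use the fact that a wave packet with a large carrier
frequency $N$ has an envelope which approximately solves NLS; see also
Schneider \cite{Schneider}. The difficulty is to control the error in spite of
the derivative in the nonlinearity. Two methods are given in \cite{CCT}. One
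uses the smoothing and maximal function estimates of \cite{KPV93}, and the other
an $H^2$ energy argument on a cylinder. Both need a correction term for the
third harmonic.

Our replacement is the observation that
\begin{equation}\label{EN}
E_N(u):=\int (u_{xx}+N^2u-u^3)^2+4u^2u_x^2+u^6\,dx
\end{equation}
is conserved. This allows the \emph{exact} solution to be written as a wave
packet whose envelope is bounded in $H^1$, uniformly in $N$ and $t$. The
unwanted harmonics then disappear after one integration by parts in $x$, and the
error satisfies a linear Gronwall inequality in $L^2$. An $L^2$ estimate is
enough for every $s$, because the data are explicit and \eqref{far} is a lower
bound, which can be checked on a single frequency band.

The conservation laws behind \eqref{EN} are classical \cite{MGK}. The same type
of combination is the Lyapunov functional used by Alejo and Mu\~noz \cite{AM}
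for breathers of focusing mKdV, following an idea of Lax. Conserved quantities
have also provided the uniform bounds in the KdV limit of NLS \cite{BGSS,CR}.
What appears to be new is the use of the sum of squares \eqref{EN} to justify
the NLS approximation. Theorem \ref{thm-mkdv} is proved in Sections
\ref{sec-approx} and \ref{sec-mkdv}.

\subsection{The Korteweg--de Vries equation}

The equation
\begin{equation}\label{kdv}
q_t+q_{xxx}=6qq_x
\end{equation}
is locally well-posed, with uniformly continuous dependence, for $s>-3/4$
\cite{KPV96}. For real solutions we recover \cite[Theorem 7]{CCT}.

\begin{theorem}\label{thm-kdv}
Equation \eqref{kdv} is ill-posed in $H^s(\R)$ for $-1\le s<-3/4$.
\end{theorem}

As in \cite{KPV,CCT}, this is deduced from mKdV by the Miura transform; see
Section \ref{sec-kdv}. For $s<-1$ even continuity fails, as Molinet
\cite{Molinet} showed.

\subsection{Periodic analogues}

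For completeness we include \cite[Theorem 8]{CCT}, which concerns smooth
solutions on $\T=\R/2\pi\Z$.

\begin{theorem}\label{thm-per}
Equations \eqref{nls}, \eqref{mkdv} and \eqref{kdv} are ill-posed in $H^s(\T)$
for $s<0$, $-1<s<1/2$ and $-2<s<-1/2$ respectively.
\end{theorem}

Here explicit travelling waves suffice, and no new idea is needed. The statement
for NLS is due to Burq, G\'erard and Tzvetkov \cite{BGT}.

\section{Notation and frequency localization}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$. The notations $X\lesssim Y$
and $X=O(Y)$ mean $|X|\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$.
Constants depend only on $s$ unless we say otherwise. We fix a real Schwartz
function $f$ with $\|f\|_2=1$ whose Fourier transform is supported in $[-1,1]$.
Given $0<\delta\le1$, we put
\[
a:=(1+\delta)^{1/2},\qquad\text{so that}\quad 0<a-1\le\delta .
\]

Let $P_N$ be the sharp Fourier projection onto $N/2\le|\xi|\le2N$. For $N\ge1$,
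\begin{equation}\label{band}
\|F\|_{H^s}\ge\|P_NF\|_{H^s}\sim N^s\|P_NF\|_2 .
\end{equation}

\begin{lemma}\label{lem-packet}
Let $h\in L^2$ and $F_N(x)=e^{i(Nx+\alpha_N)}h(x+x_N)$, with $\alpha_N,x_N$
real. Then $\|P_NF_N\|_2$ and $\|P_N\sqrt2\Re F_N\|_2$ both tend to $\|h\|_2$ as
$N\to\infty$.
\end{lemma}

\begin{proof}
Since $|\hat F_N(\xi)|=|\hat h(\xi-N)|$, the function $F_N$ differs by $o(1)$ in
$L^2$ from its part $G_N$ with frequencies in $[N/2,2N]$. The functions $G_N$
and $\overline{G_N}$ are orthogonal and are fixed by $P_N$.
\end{proof}

\section{The small dispersion limit}\label{sec-small}

\begin{lemma}\label{lem-small}
Let $g$ be Schwartz and $\tau>0$. If $z$ solves \eqref{nls} with $z(0)=Ag$, then
\[
A^{-1}z(\tau/A^2)\longrightarrow g\,e^{i\tau|g|^2}
\quad\text{in $L^2$ as }A\to+\infty .
\]
\end{lemma}

\begin{proof}
Constants may depend on $g$ and $\tau$, and $0\le t\le\tau$. Let $\nu=1/A\le1$.
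The function $w(t)=A^{-1}z(t/A^2)$ satisfies
\[
w_t=-i\nu^2w_{xx}+i|w|^2w,\qquad w(0)=g .
\]
Conservation of mass and energy gives $\|w\|_2=\|g\|_2$ and
\begin{equation}\label{energy}
2\nu^2\|w_x\|_2^2+\|w\|_4^4=2\nu^2\|g_x\|_2^2+\|g\|_4^4 .
\end{equation}
In particular $\nu\|w_x\|_2\lesssim1$. The function $\rho=|w|^2-|g|^2$ vanishes
at $t=0$ and obeys $\rho_t=2\nu^2\partial_x\Im(\bar ww_x)$. Integrating this
against $|g|^2$, we find $\int|g|^2\rho=O(\nu)$. By \eqref{energy} again,
\[
\|\rho\|_2^2=\|w\|_4^4-\|g\|_4^4-2\int|g|^2\rho\ \le\ 2\nu^2\|g_x\|_2^2+O(\nu)
\ \lesssim\ \nu .
\]
Now set $W=ge^{it|g|^2}$. Then
\[
\frac{d}{dt}\int w\overline W
=-i\nu^2\int w\overline{W_{xx}}+i\int\rho\,w\overline W=O(\nu^{1/2}),
\]
and therefore $\|w-W\|_2^2=2\|g\|_2^2-2\Re\int w\overline W=O(\nu^{1/2})$.
\end{proof}

\begin{corollary}[Decoherence]\label{cor-dec}
Fix $0<\delta\le1$. Let $z_A,\tilde z_A$ solve \eqref{nls} with data $Af$ and
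$aAf$, and let $t_A=1/(\delta A^2)$. As $A\to+\infty$, the functions
$A^{-1}(\tilde z_A-z_A)(t_A)$ converge in $L^2$ to a limit $h_\delta$, and
$\|h_\delta\|_2\gtrsim1$ uniformly in $\delta$.
\end{corollary}

\begin{proof}
Lemma \ref{lem-small}, with $\tau=1/\delta$, gives
$h_\delta=fe^{if^2/\delta}(ae^{if^2}-1)$. Taking the imaginary part of the last
factor, we see that $\|h_\delta\|_2\ge\|f\sin(f^2)\|_2>0$.
\end{proof}

\section{Ill-posedness of NLS}\label{sec-nls}

\begin{proof}[Proof of Theorem \ref{thm-nls}]
Fix $s<0$ and $\eps,\delta,T$. Let $N\to\infty$ and $A=\eps N^{-s}$, so that
$A\to\infty$. By Galilean invariance,
\[
\phi(t,x)=e^{i(Nx+N^2t)}z_A(t,x+2Nt)
\]
solves \eqref{nls}. Define $\tilde\phi$ from $\tilde z_A$ in the same way. For
$N\ge2$ the datum $\phi(0)=Ae^{iNx}f$ is fixed by $P_N$, so
$\|\phi(0)\|_{H^s}\sim N^sA=\eps$. Since $\tilde\phi(0)=a\phi(0)$, this gives
\eqref{small} and \eqref{close}. For large $N$ we have $t_A<T$, and Corollary
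\ref{cor-dec} and Lemma \ref{lem-packet} give
$\|P_N(\tilde\phi-\phi)(t_A)\|_2\gtrsim A$. By \eqref{band}, \eqref{far} holds
with $t_*=t_A$.
\end{proof}

\section{Approximation of mKdV by NLS}\label{sec-approx}

\subsection{A conserved sum of squares}

If $u$ is smooth and $q=u_x+u^2$, direct expansion gives Miura's identity
\cite{Miura}
\begin{equation}\label{miura}
q_t+q_{xxx}-6qq_x=(\partial_x+2u)(u_t+u_{xxx}-6u^2u_x).
\end{equation}

\begin{lemma}\label{lem-sos}
Let $u$ solve \eqref{mkdv} and let $N\ge0$. Then $\|u(t)\|_2$ and $E_N(u(t))$
are independent of $t$, and
\[
\|(u_{xx}+N^2u)(t)\|_2^2\le2E_N(u(0)).
\]
\end{lemma}

\begin{proof}
By \eqref{miura}, $q=u_x+u^2$ solves KdV, that is,
$q_t=\partial_x(3q^2-q_{xx})$. Multiplying by $1$, by $q$ and by $3q^2-q_{xx}$,
and integrating, we see that the following are conserved:
\begin{align*}
I_0&=\int q=\int u^2,\qquad\qquad I_1=\int q^2=\int u_x^2+u^4,\\
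I_2&=\int q_x^2+2q^3=\int u_{xx}^2+10u^2u_x^2+2u^6 .
\end{align*}
Expanding the square in \eqref{EN}, and using $\int uu_{xx}=-\int u_x^2$ and
$\int u^3u_{xx}=-3\int u^2u_x^2$, we obtain
\[
E_N=I_2-2N^2I_1+N^4I_0 .
\]
Finally, $(u_{xx}+N^2u)^2\le2(u_{xx}+N^2u-u^3)^2+2u^6$.
\end{proof}

\subsection{The approximation}

\begin{proposition}\label{prop-approx}
Let $z$ solve \eqref{nls} and let $\tau>0$. For $N\ge1$ put
\[
\theta=Nx+N^3t,\qquad \zeta(t,x)=z(3Nt,\,x+3N^2t),\qquad
v=\sqrt2\Re(e^{i\theta}\zeta),
\]
and let $u$ solve \eqref{mkdv} with $u(0)=v(0)$. Then
\[
\|u(t)-v(t)\|_2\le C(z,\tau)\,N^{-1/2}\qquad\text{for }0\le 3Nt\le\tau .
\]
\end{proposition}

\begin{proof}
Constants may depend on $z$ and $\tau$, and $0\le3Nt\le\tau$. Note that
$\|\zeta(t)\|_{H^3}\lesssim1$.

\smallskip
\emph{Step 1: the envelope of $u$.} Define
$Z=2^{-1/2}e^{-i\theta}(u-iN^{-1}u_x)$. Then
\[
u=\sqrt2\Re(e^{i\theta}Z),\qquad
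Z_x=-\frac{i\,e^{-i\theta}}{\sqrt2\,N}\,(u_{xx}+N^2u).
\]
At $t=0$ we have $u_{xx}+N^2u=\sqrt2\Re\big(e^{iNx}(2iN\zeta_x+\zeta_{xx})\big)$,
while $u$ and $u_x/N$ are $O(1)$ in $L^2\cap L^\infty$. Hence
$E_N(u(0))\lesssim N^2$. By Lemma \ref{lem-sos}, at all times
\[
\|u\|_2\lesssim1,\qquad\|u_{xx}+N^2u\|_2\lesssim N,
\]
and so $\|u_x\|_2^2=N^2\|u\|_2^2-\int u(u_{xx}+N^2u)\lesssim N^2$. Thus
$\|Z\|_{H^1}\lesssim1$. In particular $Z$ and $u$ are $O(1)$ in $L^\infty$.

If $G$ is a product of two or four factors taken from
$Z,\bar Z,\zeta,\bar\zeta$, it follows that $\|G_x\|_1\lesssim1$. Integrating by
parts, we get
\begin{equation}\label{osc}
\int e^{ij\theta}G\,dx=O(N^{-1})\qquad\text{for every integer }j\ne0 .
\end{equation}

\smallskip
\emph{Step 2: reduction to an inner product.} Let $D(t)=\|u-v\|_2^2$ and
$J(t)=\int uv$. From \eqref{osc} and the identity
$(\sqrt2\Re\omega)^2=|\omega|^2+\Re(\omega^2)$,
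\begin{equation}\label{DZ}
D=\|Z-\zeta\|_2^2+O(N^{-1}),\qquad\|v\|_2^2=\|\zeta\|_2^2+O(N^{-1}).
\end{equation}
Since $\|u\|_2$ and $\|\zeta\|_2$ are constant and $D(0)=0$, we have
\begin{equation}\label{DJ}
D(t)=-2\big(J(t)-J(0)\big)+O(N^{-1}).
\end{equation}

\smallskip
\emph{Step 3: the derivative of $J$.} By \eqref{mkdv} and integration by parts,
\[
J'=\int u\,(v_t+v_{xxx})-2\int u^3v_x .
\]
Equation \eqref{nls} says that $z_t+iz_{xx}=i|z|^2z$, whence
\[
(\partial_t+\partial_x^3)(e^{i\theta}\zeta)
=e^{i\theta}\big(3iN|\zeta|^2\zeta+\zeta_{xxx}\big),\qquad
\partial_x(e^{i\theta}\zeta)=e^{i\theta}(iN\zeta+\zeta_x).
\]
The terms with $\zeta_{xxx}$ and $\zeta_x$ contribute $O(1)$ to $J'$, so
\[
J'=N\Re\int i\,\Big(3|\zeta|^2\cdot\sqrt2\,e^{i\theta}u
-2\sqrt2\,e^{i\theta}u^3\Big)\zeta+O(1).
\]
We substitute
\begin{align*}
\sqrt2\,e^{i\theta}u&=\bar Z+e^{2i\theta}Z,\\
2\sqrt2\,e^{i\theta}u^3&=3|Z|^2\bar Z+3e^{2i\theta}|Z|^2Z
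+e^{4i\theta}Z^3+e^{-2i\theta}\bar Z^3 .
\end{align*}
By \eqref{osc}, the oscillating terms also contribute $O(1)$. Hence
\[
J'=3N\Re\int i\,\big(|\zeta|^2-|Z|^2\big)\bar Z\zeta+O(1).
\]
As $\bar\zeta\zeta$ is real, $\bar Z$ may be replaced here by
$\bar Z-\bar\zeta$. Both $Z$ and $\zeta$ are bounded, so by \eqref{DZ}
\[
|J'|\lesssim N\|Z-\zeta\|_2^2+1\lesssim ND+1 .
\]
Since $Nt\lesssim1$, \eqref{DJ} now gives
$D(t)\lesssim N^{-1}+N\int_0^tD$, and Gronwall's inequality yields
$D(t)\lesssim N^{-1}$.
\end{proof}

\section{Ill-posedness of mKdV}\label{sec-mkdv}

\begin{proof}[Proof of Theorem \ref{thm-mkdv}]
Fix $\eps,\delta,T$. By Corollary \ref{cor-dec} we may also fix $A=A(\delta)$ so
large that $\|(\tilde z_A-z_A)(t_A)\|_2\gtrsim A$. Let $u_N,\tilde u_N$ solve
\eqref{mkdv} with
\[
u_N(0)=\sqrt2\,Af(x)\cos Nx,\qquad\tilde u_N(0)=a\,u_N(0),
\]
and put $t_N'=t_A/(3N)$. Apply Proposition \ref{prop-approx} to $z_A$ and to
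$\tilde z_A$, and then use Lemma \ref{lem-packet}. For all large $N$ we obtain
\begin{equation}\label{pair}
P_Nu_N(0)=u_N(0),\qquad\|u_N(0)\|_2=A,\qquad
\|P_N(\tilde u_N-u_N)(t_N')\|_2\gtrsim A,
\end{equation}
with an implicit constant independent of $\delta$.

It remains to rescale. For a large parameter $M$ let
\[
\lambda=(\eps/A)^2M^{-2s},\qquad N=M/\lambda=(A/\eps)^2M^{1+2s}.
\]
Since $s>-1/2$, we have $N\to\infty$ as $M\to\infty$. The function
$\phi(t,x)=\lambda u_N(\lambda^3t,\lambda x)$ solves \eqref{mkdv}; define
$\tilde\phi$ from $\tilde u_N$ likewise. This rescaling carries frequency $N$ to
frequency $M$ and multiplies $L^2$ norms by $\lambda^{1/2}$. Because
$M^s\lambda^{1/2}A=\eps$, \eqref{pair} and \eqref{band} give
\begin{equation}\label{scaled}
\|\phi(0)\|_{H^s}\sim\eps,\qquad\tilde\phi(0)=a\phi(0),\qquad
\|P_M(\tilde\phi-\phi)(t_*)\|_{H^s}\gtrsim\eps,
\end{equation}
where
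\[
t_*=\lambda^{-3}t_N'=\tfrac13\,t_A\,(A/\eps)^4M^{4s-1}.
\]
Since $s<1/4$, we have $t_*<T$ for large $M$. Thus \eqref{small}--\eqref{far}
hold.
\end{proof}

\begin{remark}\label{rem-low}
Ill-posedness for any $s<0$, and in particular for $s\le-1/2$, follows by using
superposition in place of scaling. Fix $N$ so large that \eqref{pair} holds,
$t_N'<T$, and $\eta:=AN^s\le\eps$. Then $u_N,\tilde u_N$ satisfy
\eqref{small}--\eqref{far} with $\eta$ in place of $\eps$. Fix an integer $n$
with $\sqrt n\,\eta\sim\eps$, put $V=\sum_{j=1}^nu_N(t,x-jL)$, and let $U$ solve
\eqref{mkdv} with $U(0)=V(0)$.

Let $L\to\infty$. On $[0,t_N']$ the function $V$ solves \eqref{mkdv} up to an
error which is uniformly $o(1)$ in $L^2$. Both $V$ and $U$ stay bounded in
$H^2\subset C^1$, the latter by Lemma \ref{lem-sos} applied to $E_0$. Hence
$r=U-V$ satisfies
\[
\frac d{dt}\|r\|_2^2=2\int(U^2+UV+V^2)_x\,r^2+o(1),
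\]
so $r\to0$ in $L^2$, and therefore in $H^s$. Construct $\tilde U$ from
$\tilde u_N$ in the same way. Distant translates of a function are
asymptotically orthogonal in $H^s$, so passing from $u_N,\tilde u_N$ to
$U,\tilde U$ multiplies each norm in \eqref{small}--\eqref{far} by
$\sqrt n+o(1)$, as required.
\end{remark}

\section{The Miura transform}\label{sec-kdv}

\begin{proof}[Proof of Theorem \ref{thm-kdv}]
Write the exponent as $s-1$, with $0\le s<1/4$, and take $\phi,\tilde\phi$ as in
\eqref{scaled}. By \eqref{miura}, $q=\phi_x+\phi^2$ and
$\tilde q=\tilde\phi_x+\tilde\phi^2$ solve \eqref{kdv}. Since $s-1<-1/2$ we have
$L^1\subset H^{s-1}$. Conservation of the $L^2$ norm and $s\ge0$ then give, for
all $t$,
\[
\|\phi(t)^2\|_{H^{s-1}}\lesssim\|\phi(0)\|_2^2\le\|\phi(0)\|_{H^s}^2
\lesssim\eps^2,
\]
and the same holds for $\tilde\phi$. Thus $q(0)$ and $\tilde q(0)$ are $O(\eps)$
in $H^{s-1}$, and
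$\tilde q(0)-q(0)=(a-1)\phi_x(0)+\delta\phi(0)^2$ is $O(\delta\eps)$. Finally,
by \eqref{scaled},
\[
\|(\tilde q-q)(t_*)\|_{H^{s-1}}
\ge\|\partial_xP_M(\tilde\phi-\phi)(t_*)\|_{H^{s-1}}-C\eps^2
\ge c\eps-C\eps^2 .
\]
The constants depend only on $s$, so the last expression is at least $c\eps/2$
for small $\eps$.
\end{proof}

\section{The periodic case}

\begin{proof}[Proof of Theorem \ref{thm-per}]
Let $N\to\infty$ through the integers. For NLS take the plane wave
$Ae^{i(Nx+N^2t+A^2t)}$ with $A=\eps N^{-s}$, and the plane wave with $aA$ in
place of $A$. They have opposite phases at time $\pi/(\delta A^2)$, which tends
to $0$.

For the other two equations we use the Jacobi function $\sn(\cdot,k)$, with $k$
small \cite[Chapter XXII]{WW}. It is odd, solves
$y''=-(1+k^2)y+2k^2y^3$, and has period $2\pi\mu$, where
$\mu=1+k^2/4+O(k^4)$. Both $\sn$ and $\mu$ depend smoothly on $k^2$, and
$\sn(\cdot,0)=\sin$. Put $S_k(y)=\mu\sn(\mu y,k)$ and
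$\omega=(1+k^2)\mu^2=1+\frac32k^2+O(k^4)$. Then $S_k''=-\omega S_k+2k^2S_k^3$,
so
\[
u=NkS_k(Nx+\omega N^3t)
\]
solves \eqref{mkdv} on $\T$. Its Miura transform $q$ has mean $b=N^2k^2m$, where
$m=\frac12+O(k^2)$ is the mean of $S_k^2$. The Galilean transform
\[
q(t,x-6bt)-b=N^2k\,\big[S_k'+k(S_k^2-m)\big]\big(Nx+(\omega-6k^2m)N^3t\big)
\]
again solves \eqref{kdv}.

We therefore have solutions $N^pkG_k(Nx+\Omega(k)N^3t)$, with $p=1$ for mKdV and
$p=2$ for KdV. Here $G_k$ has mean zero and converges in $C^\infty(\T)$, as
$k\to0$, to $G_0=\sin$ or $\cos$. The speed $\Omega=1\pm\frac32k^2+O(k^4)$ is a
smooth function of $k^2$. In both cases the hypothesis on $s$ is $0<p+s<3/2$.

Compare the solutions with parameters $k=\eps N^{-p-s}\to0$ and $ak$. Their
phases differ by $\pi$ at the time
\[
t_*=\frac{\pi}{N^3|\Omega(ak)-\Omega(k)|}
\sim\delta^{-1}\eps^{-2}N^{2(p+s)-3}\longrightarrow0 .
\]
For $G$ of mean zero, $\|G(N\,\cdot)\|_{H^s(\T)}\sim N^s\|G\|_{H^s(\T)}$. So for
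large $N$ both data have norm $\sim\eps$, and the distance between the solutions
is $\sim(a-1)\eps$ at time $0$. Since $G_0(y+\pi)=-G_0(y)$, it is
$\sim(a+1)\eps$ at time $t_*$.
\end{proof}

\end{document}
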